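\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\klt}{\mathrm{klt}}
\newcommand{\eps}{\varepsilon}

\title[Compactness of K\"ahler-Einstein manifolds]{A short proof of compactness for K\"ahler-Einstein manifolds of negative scalar curvature}
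\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song, Sturm and Wang proved that compact K\"ahler-Einstein manifolds with $\Ric(g)=-g$, of fixed dimension and bounded volume, subconverge without loss of volume to the log terminal locus of a semi-log canonical model. We give a short proof of this theorem. It uses no semi-stable reduction, no $L^\infty$-theory for degenerate Monge-Amp\`ere equations and no partial $C^0$-estimate. One application of the mean value inequality bounds the potential and the distance function together. The limit is then identified by Jensen's formula and Trudinger's inequality on complex lines.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

When compact hyperbolic surfaces of a fixed genus degenerate, they break into finitely many complete pieces whose areas add up to the original area. These pieces are the components of a stable curve with its nodes deleted, so the metrics recover the Deligne-Mumford compactification. In higher dimensions, hyperbolic metrics are replaced by the K\"ahler-Einstein metrics of Aubin and Yau, and stable curves by the semi-log canonical models of the KSBA moduli space \cite{KSB,K2}.

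Tian \cite{T} described the metric limit for certain degenerations with normal crossings, and Cheeger and Tian \cite{CT} proved compactness in complex dimension two. Berman and Guenancia \cite{BG} constructed K\"ahler-Einstein metrics on semi-log canonical models. Song \cite{S} identified the Gromov-Hausdorff limit of every algebraic one-parameter degeneration. Building on that work, Song, Sturm and Wang \cite{SSW} treated arbitrary sequences. Finer estimates for the potentials can be found in \cite{DGG,Ta}.

\begin{definition}
We write $\mathcal K(n,V)$ for the class of compact connected K\"ahler manifolds $(X,g)$ of complex dimension $n$ with $\Ric(g)=-g$ and $\Vol(X,g)\le V$.
\end{definition}

The purpose of this paper is to give a new proof of the main theorem of \cite{SSW}.

\begin{theorem}\label{main}
Every sequence $(X_j,g_j)$ in $\mathcal K(n,V)$ has a subsequence with the following properties. There are points $p_{1,j},\dots,p_{l,j}\in X_j$, whose mutual distances tend to infinity, such that $(X_j,g_j,p_{k,j})$ converges in the pointed Gromov-Hausdorff topology to a complete metric space $(Y_k,d_k)$. Put $Y=\coprod_{k=1}^l Y_k$.
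\begin{enumerate}
\item The singular set $\cS_k$ of $Y_k$ is closed, of Hausdorff dimension at most $2n-4$. On its complement the metrics and complex structures converge smoothly to a K\"ahler-Einstein structure.
\item The limiting complex structure has a unique extension to a normal complex structure on $Y_k$. It makes $Y_k$ an $n$-dimensional quasi-projective variety with log terminal singularities.
\item $Y_k$ is the metric completion of $Y_k\setminus\cS_k$. The K\"ahler-Einstein form has a unique extension to a K\"ahler current on $Y_k$ with locally bounded potentials.
\item $\sum_k\Vol(Y_k,d_k)=\lim_j\Vol(X_j,g_j)$.
\item $Y$ is the complement of the non-log terminal locus in a semi-log canonical model $\overline Y$. This model is the unique limit of the $X_j$ in the KSBA moduli space. Its normalization and conductor are determined by $Y$ alone.
\end{enumerate}
\end{theorem}

In \cite{SSW} the compactification is simply called unique, and (5) makes this precise. The space $Y$ cannot determine how the normalization is glued. For example, the two stable curves of genus two with three nodes both give a pair of thrice-punctured spheres. The theorems of \cite{SSW} on the relative canonical bundle and the Weil-Petersson current are not treated here.

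The proof in \cite{SSW} bounds the potentials by semi-stable reduction over a base of arbitrary dimension \cite{AK,ALT}, followed by further toroidal blow-ups and conical barrier metrics. It then follows \cite{S}, which relies on the $L^\infty$-estimates of \cite{Kol,EGZ}, on auxiliary K\"ahler-Einstein currents, and on the partial $C^0$-estimate \cite{DS}. We use none of these, and no result of \cite{S} or \cite{SSW}. As in those papers, we quote the basic theory of stable families and the Cheeger-Colding-Tian theory of non-collapsed limits. The other tools are classical.

Here is the argument. Realize the $X_j$ as fibres of a stable family, and write the Einstein equation as $\omega^n=e^\varphi\Omega$ with $\omega=\chi+\ddbar\varphi$. Let $J=\chi^n/\Omega$, and let $\rho$ be the distance to a suitable finite set of base points. We first prove that
\[
\int_{X_j}J^\eps\,\Omega\le C_\eps\quad(\eps>0),\qquad \int_{X_j}e^{\alpha\rho^2}\chi^n\le C .
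\]
The first bound holds because the fibre powers of the family have log terminal singularities. The second is Trudinger's inequality on lines. The volume of unit balls decays at most exponentially in $\rho$, and the second bound absorbs this loss. The mean value inequality for $J^\eps e^{-\varphi}$ therefore gives
\begin{equation}\label{introkey}
0\le\rho-\varphi\le\eps|\log J|+C_\eps .
\end{equation}
This controls the potential, the distance and the volume at infinity. The same inequality with another weight shows that the limit maps properly onto the log terminal locus. Finally, a bounded plurisubharmonic function has mass $o(1/|\log r|)$ on most discs of radius $r$. Trudinger's inequality shows that this is too little to keep two points of a fibre apart.

Several ingredients have precedents. Fibre powers are Viehweg's device \cite{V}. H\"older continuity is used to pass from averages over a base to single fibres by Demailly and Koll\'ar \cite{DK}. The closest antecedent of \S4 is the work of Y.~Li \cite{Li}, who projects the distance function to $\CP^n$, proves exponential integrability by the John-Nirenberg inequality, and combines this with volume comparison. We need integrability with every exponent, which is why we restrict to lines. Inequalities of this type, and Lebesgue points, are studied for the complex Sobolev space in \cite{DMV,VV}. Guo, Song and Sturm \cite{GSS} use a finite projection and the trace of the potential to identify metric completions when the potential is H\"older continuous on the variety. Proposition \ref{inj} starts from the same construction, but needs only a bounded potential and a lower bound for the volume of balls.

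The paper is arranged as follows. We set up the family in \S2 and prove the two integral bounds in \S3 and \S4. Estimate \eqref{introkey} is proved in \S5. The limit is constructed in \S6 and identified in \S7. The proof of Theorem \ref{main} is completed in \S8.

\section{Semi-log canonical models and stable families}

\begin{definition}
A semi-log canonical model is a connected, reduced, equidimensional projective scheme $X$ which is $S_2$ and nodal in codimension one, such that $K_X$ is an ample $\mathbb Q$-Cartier divisor and $(X^\nu,\cond(X))$ is log canonical. Here $\nu:X^\nu\to X$ is the normalization and $\cond(X)\subset X^\nu$ is the conductor divisor.
\end{definition}

Fix a resolution $\Psi:\widetilde X\to X^\nu\to X$ which is an isomorphism over $X^{\reg}$, and for which the preimage of the singular set is a simple normal crossing divisor $\bigcup E_i$. Then
\[
K_{\widetilde X}=\Psi^*K_X+\sum a_iE_i,\qquad a_i\ge-1 .
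\]
The non-log terminal locus is $\LCS(X)=\bigcup_{a_i=-1}\Psi(E_i)$. It contains the non-normal locus, whose preimage in $X^\nu$ is $\cond(X)$. Its complement $X^{\klt}$ is normal and has log terminal singularities.

A stable family is a flat projective morphism $\pi:\cX\to S$ whose fibres are semi-log canonical models, such that the reflexive powers of $\omega_{\cX/S}$ are flat and commute with base change. We quote three facts.

\begin{theorem}\label{alg}\leavevmode
\begin{enumerate}
\item \textup{(\cite{HX,HMX,K2}, \cite[Proposition 2.7]{K1})} Semi-log canonical models with given $n$ and $K^n$ have a projective coarse moduli space. They all occur as fibres of one stable family over a projective scheme.
\item \textup{(\cite[Proposition 2.12]{BHPS})} A fibre product of stable families is a stable family.
\item \textup{(Inversion of adjunction, \cite[Theorem 4.54]{K2})} If $\pi:\cX\to S$ is a stable family over a smooth variety and $S'\subset S$ is a smooth hypersurface, then $(\cX,\pi^*S')$ is semi-log canonical.
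\end{enumerate}
\end{theorem}

\begin{lemma}\label{klt}
Let $\cX\to S$ be a stable family over a smooth variety, with smooth general fibre. Then each fibre power $\cX^{(k)}=\cX\times_S\dots\times_S\cX$ is normal and has log terminal singularities.
\end{lemma}

\begin{proof}
By Theorem \ref{alg}(2) we may take $k=1$. The fibres are reduced and the general one is smooth, so the smooth locus $\cX^{\rm sm}$ of $\pi$ has complement of codimension at least two. Since $\cX$ is $S_2$, it is normal. The centre of a divisor of discrepancy at most $-1$ lies in the singular set of $\cX$, so it does not dominate $S$. Near a general point, its image lies in a smooth hypersurface $S'$. The discrepancy for $(\cX,\pi^*S')$ is then less than $-1$, contrary to Theorem \ref{alg}(3).
\end{proof}

Now take a sequence in $\mathcal K(n,V)$, with K\"ahler forms $\omega_j\in2\pi c_1(K_{X_j})$. We ignore the dimensional constant between $\omega_j^n$ and the Riemannian measure. The positive integers $K_{X_j}^n$ are bounded, so along a subsequence $V_0=\int_{X_j}\omega_j^n$ is constant. Take the family in Theorem \ref{alg}(1) and pull it back to a resolution of a suitable irreducible component of its base. After passing to a subsequence, we obtain a family as in Lemma \ref{klt} and a coordinate ball $T\subset\mathbb C^b$ in its base such that
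\[
X_j=\cX_{t_j},\qquad t_j\to0\in T .
\]
We restrict the family to $T$ and write $X=\cX_0$. We shrink $T$ and discard finitely many $j$ when necessary. The letters $C,c$ denote positive constants independent of $j$ and $t$, and $\simeq$ means equality up to factors bounded by such constants. The index $j$ is usually omitted.

Choose $m$ and sections $s_0,\dots,s_N$ of the line bundle $L=mK_{\cX/T}$ which embed $\cX$ in $T\times\CP^N$. After a generic linear change, no $n+1$ of them have a common zero. Each set $I$ of $n+1$ indices then defines a finite map
\[
q_I=(\pi,[s_i]_{i\in I}):\cX\to T\times\CP^n
\]
of degree $D=m^nK_X^n$. We use the same name for its restriction to a fibre. On the smooth part of each fibre put
\[
\Omega=\Big(\sum|s_i|^2\Big)^{1/m},\qquad \chi=\ddbar\log\Omega=\tfrac1m\,\omega_{FS}.
\]
In fibre coordinates write $s_i=f_i\,(dz)^m$, where $dz=dz_1\wedge\dots\wedge dz_n$. The Wronskian
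\[
W_I=\det(f_i,\partial_1f_i,\dots,\partial_nf_i)_{i\in I}\,(dz)^{\beta},\qquad \beta=m(n+1)+1,
\]
does not depend on the coordinates. By normality, $W_I^m$ extends from $\cX^{\rm sm}$ to a section of $L^\beta$ on $\cX$. The Cauchy-Binet formula gives, with $J_I=c|W_I|^2\Omega^{-\beta}$,
\begin{equation}\label{jac}
\chi^n=J\,\Omega,\qquad J=\sum_IJ_I,\qquad q_I^*\omega_{FS}^n\simeq J_I\,\Omega .
\end{equation}
The function $J$ is continuous on $\cX$ and positive on $\cX^{\rm sm}$. On $X_j$ it is smooth and satisfies
\begin{equation}\label{jpsh}
\ddbar\log J\ge-\beta\chi .
\end{equation}
Multiplying all the $s_i$ by a constant, we arrange that $J\le1$.

\section{Fibre integrals}

The integrals $\int_{X_j}\Omega$ need not be bounded, but any positive power of $J$ corrects this.

\begin{proposition}\label{int}
For every $\eps>0$ there is $C_\eps$ such that $\int_{X_j}J^\eps\,\Omega\le C_\eps$ for all $j$.
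\end{proposition}

\begin{proof}
It is enough to treat $J_I$ in place of $J$, with $\eps<1$. For $(t,z)\in T\times\CP^n$ let $\mu(t,z)$ be the minimum of $J_I$ on $q_I^{-1}(t,z)$. If $\cX_t$ is smooth, \eqref{jac} gives
\begin{equation}\label{push}
\int_{\cX_t}J_I^\eps\,\Omega\simeq\int_{\CP^n}\mu(t,z)^{\eps-1}\,\omega_{FS}^n\qquad(0\le\eps<1).
\end{equation}

Put $\kappa=mD/2$. We claim that, for $0<r\le1$,
\begin{equation}\label{holder}
\mu(t,z)\le r,\quad|t-t'|\le r^\kappa\quad\Longrightarrow\quad\mu(t',z)\le Cr .
\end{equation}
We may work over the compact subset of $\CP^n$ on which the coordinate $z_i$ has the largest modulus. There $J_I\simeq|F|^{2/m}$ for the holomorphic function $F=W_I^m/s_i^\beta$. The values of $F$ on $q_I^{-1}(t,z)$ are the roots of its characteristic polynomial $P_{t,z}$, which is monic of degree $D$ with coefficients holomorphic in $(t,z)$. If $\mu(t,z)\le r$, some root $\zeta$ has $|\zeta|\le Cr^{m/2}$. Since $|P_{t',z}(\zeta)|\le C|t-t'|$, the polynomial $P_{t',z}$ has a root within $C|t-t'|^{1/D}$ of $\zeta$. This proves \eqref{holder}.

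Let $v(t)=\int_{\cX_t}\Omega$ for smooth fibres, and fix a ball $T'\Subset T$ about $0$. Then $\int_{T'}v^k$ is the mass, over $T'$, of the measure
\[
\Big(\sum\big|s_{i_1}\otimes\dots\otimes s_{i_k}\otimes(dt_1\wedge\dots\wedge dt_b)^m\big|^2\Big)^{1/m}
\]
on $\cX^{(k)}$. This measure is defined by sections of $mK_{\cX^{(k)}}$, so it is locally finite by Lemma \ref{klt}. Hence $\int_{T'}v^k\le C_k$ for every $k$.

Let $A=\{z:\mu(t_j,z)\le r\}$ with $r$ small, and let $|A|$ be its Fubini-Study volume. By \eqref{holder} and the case $\eps=0$ of \eqref{push}, we have $v(t')\ge c|A|/r$ for almost every $t'$ with $|t'-t_j|\le r^\kappa$. Therefore
\[
r^{2b\kappa}\big(c|A|/r\big)^k\le C_k .
\]
Taking $k$ large gives $|A|\le C_\eps r^{1-\eps/2}$. Summing over dyadic values of $r$ bounds the right side of \eqref{push}.
\end{proof}

\section{Distance functions on complex lines}

The following lemma will be used twice. In it, $|\cdot|$ denotes Lebesgue measure when applied to sets.

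\begin{lemma}\label{trud}
Let $\BB\subset\mathbb C^n$ be a ball, $\Sigma\subset\BB$ a proper analytic subset, $G\subset\BB$ a measurable set, and $h$ a bounded, locally Lipschitz function on $\BB\setminus\Sigma$. Suppose that $h$ has Dirichlet integral at most $\cE$ on $\ell\cap\BB\setminus\Sigma$, for every complex line $\ell$ that meets $G$ and satisfies $\ell\cap\BB\not\subset\Sigma$. Then, with constants $\alpha,C>0$ depending only on $n$,
\[
\int_G\int_\BB\exp\big(\alpha|h(z)-h(w)|^2/\cE\big)\,dz\,dw\le C|\BB|^2 .
\]
\end{lemma}

\begin{proof}
By scaling, assume that $\BB$ is the unit ball. For such a line, $\ell\cap\BB$ is a disc of radius at most one. It meets $\Sigma$ in a discrete set, which is removable for $W^{1,2}$. Trudinger's inequality \cite{Tr} says that the mean of $\exp(2\alpha|h-\bar h|^2/\cE)$ over this disc is at most $C$, where $\bar h$ is the mean of $h$ and $\alpha,C$ are absolute constants. Thus
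\[
\int_{\ell\cap\BB}\int_{\ell\cap\BB}\exp\big(\alpha|h(z)-h(w)|^2/\cE\big)\,dA(z)\,dA(w)\le C .
\]
Polar coordinates about $w$ give $dz\,dw=c|z-w|^{2n-2}\,dA(z)\,dA(w)\,d\ell$, where $d\ell$ is the invariant measure on affine complex lines. The lines meeting $\BB$ have finite measure, so the lemma follows by integrating over $\ell$.
\end{proof}

The functions $h$ will arise as follows. Let $q$ be a finite unramified covering of $\BB\setminus\Sigma$ by a K\"ahler manifold with K\"ahler form $\omega$. Let $h(z)$ be the maximum, or the minimum, over $q^{-1}(z)$ of a $1$-Lipschitz function. Almost everywhere on a line, the gradient of $h$ is the gradient of one of the branches. The Dirichlet integral is conformally invariant, so
\begin{equation}\label{area}
\int_{\ell\cap\BB\setminus\Sigma}|\nabla(h|_\ell)|^2\,dA\le C\int_{q^{-1}(\ell\cap\BB\setminus\Sigma)}\omega .
\end{equation}

We now choose base points. Distances $d$ and balls $B(x,r)$ on $X_j$ always refer to $g_j$.

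\begin{proposition}\label{gauss}
There are finite sets $P_j\subset X_j$ of bounded cardinality, contained in a fixed compact subset of $\cX^{\rm sm}$, and constants $\alpha>0$, $R_0\ge1$, such that $\rho=d(P_j,\cdot)$ satisfies
\begin{equation}\label{egauss}
\int_{X_j}e^{\alpha\rho^2}\chi^n\le C,
\end{equation}
and, for every $p\in P_j$,
\begin{equation}\label{chimass}
\int_{B(p,R_0)\cap\{J\ge c\}}\chi^n\ge c .
\end{equation}
\end{proposition}

\begin{proof}
For each $I$ choose a small closed coordinate ball $\BB_I\subset\CP^n$ which avoids the coordinate hyperplanes, the image of the singular set of $X$, and the branch locus of $q_I|_X$. For large $j$, its preimage in $X_j$ consists of $D$ sheets. They lie in a fixed compact subset of $\cX^{\rm sm}$ on which $J_I\ge c$.

Identify a sheet $U$ with $\BB_I$, and let $e$ be the Euclidean trace of $\omega$ on it. Then $\int_Ue\le C\int_{X_j}\omega\wedge q_I^*\omega_{FS}^{n-1}\le C$. As in \cite{DPS}, we average the lengths of straight segments:
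\[
\int_U\int_Ud(z,w)\,dz\,dw\le C\int_0^1\int_U\int_Ue\big(sz+(1-s)w\big)^{1/2}\,dz\,dw\,ds\le C .
\]
For the last step, change variables in $z$ if $s\ge1/2$ and in $w$ otherwise. Hence there is a point $p_U\in U$ with $\int_Ud(p_U,z)\,dz\le C$. For a fixed large $R_0$, the part of $U$ outside $B(p_U,R_0)$ has measure at most $|\BB_I|/2D$. Let $P_j$ consist of the points $p_U$, for all $I$ and all sheets. Then \eqref{chimass} follows from \eqref{jac}.

Fix $I$ and let $h(z)$ be the maximum of $\rho$ on $q_I^{-1}(z)\cap X_j$. We have $h\le R_0$ on a set $G\subset\BB_I$ with $|G|\ge|\BB_I|/2$. The preimage of a line has $\omega$-area at most $2\pi m^{n-1}K_X^n$. Cover $\CP^n$ by $n+1$ large balls, one in each standard chart, all containing $\BB_I$. Lemma \ref{trud} and \eqref{area} apply on each ball with $\cE=C$. After decreasing $\alpha$ they give $\int_{\CP^n}e^{\alpha h^2}\omega_{FS}^n\le C$. Pulling back by $q_I$ and summing over $I$ proves \eqref{egauss}.
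\end{proof}

\section{The $C^0$-estimate and the distance estimate}

We write $\Delta=\tr_\omega\ddbar$ and use three standard consequences of a lower Ricci bound.

\begin{theorem}\label{ricci}
On a complete K\"ahler manifold of dimension $n$ with $\Ric(g)=-g$, the following hold.
\begin{enumerate}
\item \textup{(Bishop-Gromov)} For $r\le1\le R$, with constants depending only on $n$,
\[
\Vol B(x,R)\le Ce^{\lambda R}\Vol B(x,1),\qquad\Vol B(x,r)\ge cr^{2n}\Vol B(x,1).
\]
\item \textup{(Poincar\'e inequality, \cite{Bu})} If $\bar v$ is the mean of $v$ on $B(x,R)$, then
\[
\int_{B(x,R)}|v-\bar v|^2\le C(n,R)\int_{B(x,R)}|\nabla v|^2 .
\]
\item \textup{(Mean value inequality, \cite{LS,SC})} If $F\ge0$ is smooth, $\Delta F\ge-\Lambda F$ and $0<\theta\le1$, then
\[
F(x)^\theta\le\frac{C(n,\Lambda,\theta)}{\Vol B(x,1)}\int_{B(x,1)}F^\theta\,\omega^n .
\]
\end{enumerate}
\end{theorem}

Part (3) is often stated for $\Lambda=0$. The general case follows by applying that case to $e^{Cs}F$ on the product with $\mathbb R$.

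On $X_j$ define $\varphi=\log(\omega^n/\Omega)$. The Einstein equation says that
\[
\omega=\chi+\ddbar\varphi,\qquad\omega^n=e^\varphi\,\Omega .
\]
At a maximum point of $\varphi$ we have $\omega\le\chi$, so $e^\varphi\le J\le1$. Thus $\varphi\le0$ everywhere.

\begin{lemma}\label{comp}
Let $0<\eps<1/\beta$ and $M\in\mathbb R$. The set $A=\{\varphi<\eps\log J+M\}\subset X_j$ satisfies
\[
(1-\beta\eps)^n\int_A\chi^n\le\int_A\omega^n\le C_\eps e^M .
\]
\end{lemma}

\begin{proof}
By \eqref{jpsh}, $\chi+\eps\ddbar\log J\ge(1-\beta\eps)\chi$. The first inequality is therefore the comparison principle \cite{BT}, which for these smooth functions follows from Stokes' theorem. On $A$ we have $\omega^n\le e^MJ^\eps\Omega$, so the second follows from Proposition \ref{int}.
\end{proof}

\begin{corollary}\label{noncol}
For each $p\in P_j$ there is a set $Q_p\subset B(p,R_0)$ with $\Vol(Q_p)\ge c$, on which $\varphi\ge-C$. Moreover,
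\[
\Vol B(x,1)\ge ce^{-\lambda\rho(x)}\qquad\text{for all }x\in X_j .
\]
\end{corollary}

\begin{proof}
Take $\eps=1/2\beta$ and $M$ very negative in Lemma \ref{comp}, and let $Q_p$ be the part of $B(p,R_0)\cap\{J\ge c\}$ outside $A$. By \eqref{chimass}, its $\chi^n$-measure is bounded below. On $Q_p$ we have $\varphi\ge-C$, and hence $\omega^n\ge c\chi^n$. The ball $B(x,\rho(x)+R_0)$ contains some $Q_p$, so Theorem \ref{ricci}(1) gives the last assertion.
\end{proof}

\begin{lemma}\label{mv}
Let $\eps\in(0,1]$, and let $H\ge0$ be a smooth function on $X_j$ with $\eps\ddbar\log H\ge-\chi$ wherever $H>0$. Then for all $x\in X_j$,
\[
H(x)^\eps\,e^{\rho(x)-\varphi(x)}\le C_\eps\int_{B(x,1)}e^{(\lambda+1)\rho}\,H^\eps\,\Omega .
\]
\end{lemma}

\begin{proof}
Put $F=He^{-\varphi/\eps}$. Where $F>0$ we have
\[
\eps\Delta\log F\ge-\tr_\omega\chi+(\tr_\omega\chi-n)=-n .
\]
The zeros of $F$ are minima, so $\Delta F\ge-(n/\eps)F$ everywhere. Since $F^\eps\omega^n=H^\eps\Omega$, the lemma follows from Theorem \ref{ricci}(3) with $\theta=\eps$, Corollary \ref{noncol}, and the fact that $\rho$ is $1$-Lipschitz.
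\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{key}
For every $\eps>0$ there is $C_\eps$ such that $\rho-\varphi\le\eps|\log J|+C_\eps$ on every $X_j$.
\end{proposition}

\begin{proof}
We may assume $\eps<1/\beta$ and apply Lemma \ref{mv} to $H=J$. It remains to bound
\[
\int_{X_j}e^{(\lambda+1)\rho}J^\eps\,\Omega=\int_{X_j}e^{(\lambda+1)\rho}J^{\eps-1}\chi^n .
\]
By \eqref{egauss}, the factor $e^{(\lambda+1)\rho}$ is bounded in $L^p(\chi^n)$ for every finite $p$. The factor $J^{\eps-1}$ is bounded in $L^{1+\eps}(\chi^n)$, because $J^{\eps^2-1}\chi^n=J^{\eps^2}\Omega$ has bounded mass by Proposition \ref{int}. H\"older's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{tight}
For every $\delta>0$ there is $R$ such that $\int_{\{\rho\le R\}}\omega^n\ge V_0-\delta$ for all $j$.
\end{corollary}

\begin{proof}
Let $A$ be as in Lemma \ref{comp}, with $M>0$. Outside $A$ we have $J\le e^{-M/\eps}$, since $\varphi\le0$. Hence $\int_{X_j\setminus A}\chi^n\le e^{-M/2\eps}\int J^{1/2}\Omega$, and
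\[
\int_A\omega^n\ge(1-\beta\eps)^n\big(V_0-Ce^{-M/2\eps}\big).
\]
This exceeds $V_0-\delta$ if $\eps$ is small and $M$ is large. On $A$, Proposition \ref{key} with $\eps/2$ gives
\[
\rho+\eps|\log J|-M\le\rho-\varphi\le\tfrac\eps2|\log J|+C_{\eps/2}.
\]
So $\rho\le M+C_{\eps/2}$ on $A$.
\end{proof}

\section{Analytic estimates and convergence}

\begin{lemma}\label{lip}
For every $R$ there is $C_R$ such that $|\varphi|+|\partial\varphi|^2+\tr_\omega\chi\le C_R$ on $\{\rho\le R\}\subset X_j$.
\end{lemma}

\begin{proof}
Assume $R\ge R_0$ and put $u=-\varphi\ge0$, so that $\Delta u=\tr_\omega\chi-n$. We have
\begin{equation}\label{energy}
\int_{X_j}\tr_\omega\chi\;\omega^n=nV_0,\qquad
\int_{X_j}\frac{|\partial u|^2}{(1+u)^{3/2}}\,\omega^n=2\int_{X_j}\frac{\Delta u}{(1+u)^{1/2}}\,\omega^n\le2nV_0 .
\end{equation}
Thus $v=(1+u)^{1/4}$ has bounded Dirichlet integral. It is bounded on $Q_p$, so the Poincar\'e inequality bounds $\int_{B(p,R+3)}v^2\omega^n$ for each $p\in P_j$. Since $\Delta(1+u)\ge-n(1+u)$, the mean value inequality with $\theta=1/2$ and Corollary \ref{noncol} give $u\le C_R$ on $\{\rho\le R+1\}$.

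Equip $mK_{X_j}$ with the metric $(\omega^n)^{-m}$, whose curvature is $m\omega$. Then $\sum|s_i|^2=e^{mu}$. For a holomorphic section $s$ we have $\nabla_{\bar k}\nabla_is=-mg_{i\bar k}s$. Commuting derivatives and using the Einstein condition gives the Bochner formulas
\[
\Delta|s|^2=|\nabla s|^2-mn|s|^2,\qquad\Delta|\nabla s|^2\ge-C(m,n)|\nabla s|^2 .
\]
The function
\[
\Theta=\sum|\nabla s_i|^2=\Delta e^{mu}+mne^{mu}=e^{mu}\big(m\tr_\omega\chi+m^2|\partial u|^2\big)
\]
therefore satisfies $\Delta\Theta\ge-C\Theta$. By \eqref{energy}, its integral over $\{\rho\le R+1\}$ is bounded. The mean value inequality bounds $\Theta$ on $\{\rho\le R\}$, which proves the lemma.
\end{proof}

We recall the structure of non-collapsed limits.

\begin{theorem}[\cite{An,Co,CC1,CC2,CCT}]\label{cc}
Let $(M_j,g_j,p_j)$ be complete K\"ahler manifolds of dimension $n$ with $\Ric(g_j)=-g_j$ and $\Vol B(p_j,1)\ge c$. A subsequence converges in the pointed Gromov-Hausdorff topology to a proper length space, and the Riemannian measures converge to its $2n$-dimensional Hausdorff measure. The singular set, consisting of the points with a non-Euclidean tangent cone, is closed and has Hausdorff dimension at most $2n-4$. Its complement is a connected K\"ahler-Einstein manifold, on which the metrics and complex structures converge smoothly. The limit is the metric completion of this manifold.
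\end{theorem}

Enumerate $P_j$ and pass to a subsequence along which each distance between two of its points is bounded or tends to infinity. Choose one point $p_{k,j}$, $1\le k\le l$, from each class of points at bounded distance. By Corollary \ref{noncol}, Theorem \ref{cc} gives limits $(Y_k,d_k)$. Let $Y=\coprod Y_k$, with regular set $\cR$. Volume convergence and Corollary \ref{tight} show that
\begin{equation}\label{volume}
\Vol(Y)=V_0 .
\end{equation}

By Lemma \ref{lip} and the Arzel\`a-Ascoli theorem, we may assume that the functions $\rho$ and $\varphi$ and the embeddings $X_j\subset\CP^N$ converge locally uniformly. Their limits
\[
\rho:Y\to[0,\infty),\qquad\varphi:Y\to(-\infty,0],\qquad\Phi:Y\to X\subset\CP^N
\]
are locally Lipschitz. The function $\rho$ is proper, and $\Phi$ is holomorphic on $\cR$.

\begin{lemma}\label{regular}
The set $\Phi^{-1}(X^{\reg})$ is contained in $\cR$, and $\Phi$ maps it biholomorphically onto $X^{\reg}$. It is dense and of full measure in $Y$.
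\end{lemma}

\begin{proof}
Near a point of $X^{\reg}$ the family is a product. We may therefore regard a small coordinate ball $U\Subset X^{\reg}$ as a subset of every $X_j$, with $J\ge c$ on it. Proposition \ref{key} bounds $\rho$ and $\varphi$ on $U$. Then $\omega\ge c\chi$ by Lemma \ref{lip}, while $\omega^n\le\Omega\le C\chi^n$. So $\omega\simeq\chi$ on $U$. The complex Evans-Krylov estimate \cite{W} and Schauder theory give interior bounds for all derivatives of $\varphi$.

Along a subsequence, the metrics thus converge smoothly on $U$, and the inclusions $U\to X_j$ converge to a map $\iota:U\to Y$ with $\Phi\circ\iota=\mathrm{id}$. Small geodesic balls centred in $U$ remain in $U$, so $\iota$ is a local isometry onto an open subset of $\cR$. If $y_j\to y$ and $\Phi(y)\in U$, then $y_j\in U$ for large $j$, and $y_j\to\Phi(y)$ in the coordinates. Hence $y=\iota(\Phi(y))$, so $\Phi^{-1}(U)=\iota(U)$. This proves the first assertion.

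The base point of $Y_k$ is mapped into $X^{\reg}$, and $\cR\cap Y_k$ is connected. So $\cR\setminus\Phi^{-1}(X^{\reg})$ is a nowhere dense analytic subset of $\cR$. The second assertion follows.
\end{proof}

From now on we identify $\Phi^{-1}(X^{\reg})$ with $X^{\reg}$. On it the limiting K\"ahler form satisfies $\omega=\chi+\ddbar\varphi$ and $\omega^n=e^\varphi\Omega$. Fatou's lemma and \eqref{egauss} give
\begin{equation}\label{gausslim}
\int_{X^{\reg}}e^{\alpha\rho^2}\chi^n<\infty .
\end{equation}

\section{Geometric estimates and identification of the limit}

Choose homogeneous polynomials $\sigma_i$ of a common degree $k\ge1$ whose common zero set in $\CP^N$ is $\LCS(X)$. Put
\[
H=\sum|\sigma_i|_{FS}^2,\qquad\eps=1/km .
\]
Then $H$ satisfies the hypothesis of Lemma \ref{mv} on each $X_j$.

\begin{lemma}\label{lp}
There is $\theta\in(0,1)$ such that, for every $I$ and every Borel function $F\ge0$ on $X^{\reg}$,
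\[
\int_{X^{\reg}}F\,H^\eps\,\Omega\le C\Big(\int_{X^{\reg}}F^{1/\theta}J_I\,\Omega\Big)^\theta .
\]
\end{lemma}

\begin{proof}
In local coordinates on $\widetilde X$ adapted to $\bigcup E_i$, the density of $\Omega$ is comparable to $\prod|z_i|^{2a_i}$. The $\sigma_i$ vanish on the divisors with $a_i=-1$. So the density of $H^\eps\Omega$ lies in $L^p$ for some $p>1$. The function $J_I^m$ is the squared norm of a holomorphic section which vanishes identically on no component, since $q_I$ is finite. Small negative powers of $J_I$ are therefore locally integrable, and H\"older's inequality gives $\int H^\eps J_I^{-\theta/(1-\theta)}\Omega<\infty$ for small $\theta$. Now apply H\"older's inequality to
\[
FH^\eps=\big(F^{1/\theta}J_IH^\eps\big)^\theta\big(H^\eps J_I^{-\theta/(1-\theta)}\big)^{1-\theta}
\]
and use that $H$ is bounded.
\end{proof}

\begin{proposition}\label{proper}
The map $\Phi$ is a proper surjection from $Y$ onto $X^{\klt}$.
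\end{proposition}

\begin{proof}
We first show that $\Phi(Y)\subset X^{\klt}$. Since $\varphi\le0$, it extends from $X^{\reg}$ to a $\Psi^*\chi$-plurisubharmonic function $\widetilde\varphi$ on $\widetilde X$. Suppose $a_i=-1$, and write $E_i=\{z_1=0\}$ near a general point. Since $\int e^\varphi\Omega<\infty$, the function $e^{\widetilde\varphi}|z_1|^{-2}$ is locally integrable there. The sub-mean value inequality on the circles $|z_1|=r$ forces $\widetilde\varphi=-\infty$ almost everywhere on $E_i$, and hence everywhere on $E_i$.

The fibres of $\widetilde X\to X^\nu$ are compact and connected, and $\widetilde\varphi$ is plurisubharmonic on them. So it is constant on each fibre. Every fibre over a point of $\nu^{-1}(\LCS(X))$ meets some $E_i$ with $a_i=-1$. Thus $\widetilde\varphi=-\infty$ on $\Psi^{-1}(\LCS(X))$. By upper semicontinuity, $\varphi\to-\infty$ along every sequence in $X^{\reg}$ that approaches $\LCS(X)$. But $\varphi$ is finite and continuous on $Y$, in which $X^{\reg}$ is dense. Hence $\Phi(Y)$ avoids $\LCS(X)$.

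Next, write $\Omega=e^{-\varphi}\omega^n$ in Lemma \ref{mv} and let $j\to\infty$. The integrands converge locally uniformly and the Riemannian measures converge. Since $X^{\reg}$ has full measure in $Y$, we obtain for all $y\in Y$
\[
H(\Phi(y))^\eps\,e^{\rho(y)-\varphi(y)}\le C\int_{X^{\reg}}e^{(\lambda+1)\rho}H^\eps\,\Omega .
\]
The right side is finite by Lemma \ref{lp} and \eqref{gausslim}. Therefore $\rho$ is bounded on the preimage of each compact subset of $X^{\klt}$, and $\Phi:Y\to X^{\klt}$ is proper. Its image is closed and contains $X^{\reg}$, so it is surjective.
\end{proof}

The next proposition takes the place of the partial $C^0$-estimate.

\begin{proposition}\label{inj}
The map $\Phi:Y\to X^{\klt}$ is a homeomorphism.
\end{proposition}

\begin{proof}
By Proposition \ref{proper} it suffices to prove injectivity. Fix $x\in X^{\klt}$ and one projection $q=q_I|_X$, and take affine coordinates centred at $q(x)$. Let $\BB_r$ be the ball of radius $r$ about $0$.

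For a small $\BB=\BB_{r_0}$, the component $U$ of $q^{-1}(\BB)$ containing $x$ is relatively compact in $X^{\klt}$. Outside a proper analytic subset $\Sigma\subset\BB$, the map $q:U\to\BB$ is an unramified covering by smooth points, with at most $D$ sheets. By normality $U\cap X^{\reg}$ is connected, so $\Phi^{-1}(U)$ is a relatively compact subset of a single $Y_k$. In particular $\omega=\ddbar\phi$ on $U\cap X^{\reg}$ with $\phi$ bounded. The function
\[
\psi(z)=\sum_{x'\in U,\ q(x')=z}\phi(x')
\]
extends from $\BB\setminus\Sigma$ to a bounded plurisubharmonic function on $\BB$. It satisfies $\ddbar\psi=q_*\omega$ off $\Sigma$.

\smallskip
\noindent\emph{Step 1: most small discs have small area.}
For small $r$ put
\[
M_r=\sup_{\BB_{2\sqrt r}}\psi,\qquad\eta_r=\big(M_r-\psi(0)+r\big)^{1/2},\qquad G_r=\{w\in\BB_r:M_r-\psi(w)\le\eta_r\}.
\]
Upper semicontinuity gives $\eta_r\to0$ as $r\to0$. By the sub-mean value inequality, the mean of $M_r-\psi$ on $\BB_r$ is at most $\eta_r^2$. Hence
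\begin{equation}\label{good}
|\BB_r\setminus G_r|\le\eta_r|\BB_r| .
\end{equation}
Let $\ell$ be a line through a point $w\in G_r$. The disc in $\ell$ with centre $w$ and radius $2r$ contains $\ell\cap\BB_r$, and the concentric disc of radius $\sqrt r$ lies in $\BB_{2\sqrt r}$. Jensen's formula for these two discs gives
\begin{equation}\label{jensen}
\int_{\ell\cap\BB_r}\ddbar(\psi|_\ell)\le C\,\frac{M_r-\psi(w)}{|\log r|}\le\frac{C\eta_r}{|\log r|}.
\end{equation}

\smallskip
\noindent\emph{Step 2: each point over $x$ is close to most nearby fibres of $q$.}
Fix $y\in\Phi^{-1}(x)$, and for $z\in\BB\setminus\Sigma$ define
\[
h_y(z)=\min\{d_k(y,x'):x'\in U,\ q(x')=z\}.
\]
We claim that for every $\tau>0$,
\begin{equation}\label{density}
|\{w\in\BB_r:h_y(w)>\tau\}|=o(|\BB_r|)\qquad\text{as }r\to0 .
\end{equation}
Let $A_r=\{z\in\BB_r\setminus\Sigma:h_y(z)\le r\}$. Since $\Phi$ is locally Lipschitz, a ball $B(y,cr)$ is contained in $U\cap q^{-1}(A_r)$ up to a null set. Its volume is at least $cr^{2n}$, by Corollary \ref{noncol}, Theorem \ref{ricci}(1) and volume convergence. On $U$ we have $\omega^n\le\Omega$ and $H\ge c$. Lemma \ref{lp} and \eqref{jac} therefore give
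\[
cr^{2n}\le\int_{U\cap q^{-1}(A_r)}\Omega\le C|A_r|^\theta .
\]
By \eqref{area} and \eqref{jensen}, Lemma \ref{trud} applies to $h_y$ on $\BB_r$ with $G=G_r$ and $\cE=C\eta_r/|\log r|$. Restrict the double integral to $z\in A_r$ and to those $w$ with $h_y(w)>\tau$. For $r<\tau/2$ this yields
\[
|A_r|\cdot|\{w\in G_r:h_y(w)>\tau\}|\le C|\BB_r|^2\,r^{c\tau^2/\eta_r}.
\]
The exponent $c\tau^2/\eta_r$ tends to infinity, while $|A_r|\ge cr^{2n/\theta}$. Together with \eqref{good}, this proves \eqref{density}.

\smallskip
\noindent\emph{Step 3: the fibre is one point.}
Suppose $\Phi^{-1}(x)$ contains distinct points $y_0,\dots,y_D$, and choose $\tau$ less than half of their mutual distances. By \eqref{density} there is $w\in\BB\setminus\Sigma$ with $h_{y_i}(w)\le\tau$ for all $i$. Then $U\cap q^{-1}(w)$ has at least $D+1$ points, which is impossible. So $\Phi^{-1}(x)$ is finite.

Choose pairwise disjoint open neighbourhoods of its points. By properness, their union contains $\Phi^{-1}(U')$ for some connected neighbourhood $U'$ of $x$. The set $U'\cap X^{\reg}$ is connected by normality, and it is dense in $\Phi^{-1}(U')$. Hence there is only one of these neighbourhoods, and $\Phi^{-1}(x)$ is a single point.
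\end{proof}

\section{Proof of Theorem \ref{main}}

The following lemma accounts for the last assertion of the theorem.

\begin{lemma}\label{unique}
For a semi-log canonical model $X$, the pair $(X^\nu,\cond(X))$ and the inclusion $X^{\reg}\subset X^\nu$ are determined by the complex manifold $X^{\reg}$.
\end{lemma}

\begin{proof}
Work on one component of $X^\nu$. It is the Proj of the ring $\mathcal A=\bigoplus_k\mathcal A_k$, where $\mathcal A_k=H^0\big(k(K_{X^\nu}+\cond(X))\big)$. The conductor is the divisorial part of the complement of $X^{\reg}$. By normality, $\mathcal A_k$ consists of the holomorphic $k$-canonical forms on $X^{\reg}$ with poles of order at most $k$ along the conductor. It suffices to describe this space intrinsically.

Let $\mathcal I_k$ be the space of holomorphic $k$-canonical forms $\sigma$ on $X^{\reg}$ with $\int|\sigma|^{2/k}<\infty$, and put $\mathcal I=\bigoplus_{k\ge1}\mathcal I_k$. Membership in $\mathcal I_k$ means that $\sigma$ is meromorphic on $\widetilde X$, with poles of order less than $k$ along each $E_i$. Elements of $\mathcal A_k$ have poles of order at most $k$ along each $E_i$, because $a_i\ge-1$. Hence $\mathcal A\,\mathcal I\subset\mathcal I$. Also $\mathcal I\ne0$, since it contains the sections of large divisible multiples of $K_X$ that vanish on $\LCS(X)$.

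Conversely, let $s$ be a holomorphic $k$-canonical form with $s\,\mathcal I\subset\mathcal I$, and fix a nonzero homogeneous $\sigma\in\mathcal I$. Then $s^i\sigma\in\mathcal I$ for all $i\ge1$. So $s$ is meromorphic, and letting $i\to\infty$ shows that its poles have order at most $k$. Thus $\mathcal A_k=\{s:s\,\mathcal I\subset\mathcal I\}$, which depends only on $X^{\reg}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The points $p_{k,j}$ and the limits $Y_k$ were constructed in \S6. Theorem \ref{cc} gives (1) and the first assertion of (3), and \eqref{volume} is (4).

By Proposition \ref{inj}, $\Phi$ identifies the $Y_k$ with the connected components of $X^{\klt}$. These are normal quasi-projective varieties with log terminal singularities. A holomorphic homeomorphism onto a normal space is biholomorphic. Applying this to $\Phi|_\cR$ and using Lemma \ref{regular}, we find that $\cR=X^{\reg}$ as complex manifolds. So the complex structure of $X^{\klt}$ extends that of $\cR$. If $Y'$ is another normal complex structure on $Y$ with this property, its holomorphic functions are continuous on $X^{\klt}$ and holomorphic on $X^{\reg}$. They are then holomorphic on $X^{\klt}$ by Riemann's extension theorem. The identity $X^{\klt}\to Y'$ is thus a holomorphic homeomorphism, hence biholomorphic. This proves (2).

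The function $\varphi$ is continuous on $X^{\klt}$. By Lemma \ref{lip}, near each point we have $\chi+\ddbar\varphi\ge c\chi$ on the regular part. Bounded plurisubharmonic functions extend across the singular set of a normal space, so this inequality holds in the sense of currents. Hence $\chi+\ddbar\varphi$ is a K\"ahler current with continuous local potentials. The extension is unique, because a positive $(1,1)$-current with locally bounded potentials puts no mass on a proper analytic subset. This completes (3).

Finally, take $\overline Y=X$. Since $t_j\to0$, the moduli points of the $X_j$ converge to that of $X$, and this limit is unique because the moduli space is separated. Lemma \ref{unique} shows that $Y$ determines the normalization and the conductor. This proves (5). \hfill$\Box$

\end{document}
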